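\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,lmodern,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{introdf}{Definition}
\newtheorem*{introprop}{Proposition}
\newtheorem*{introthm}{Theorem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}
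\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}

\title{Berkovich spaces over $\Z$: fibres and analytification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Berger on Berkovich spaces over $\Z$ and other geometric base rings: the flatness of the map from the algebraic fibre of a local ring to the local ring of the analytic fibre, and the analytification criterion for unramified and étale morphisms. Both follow from one statement about the relative affine line. The criterion for unramified morphisms no longer needs a Dedekind hypothesis.

\medskip
\noindent\textsc{Résumé.}
Deux théorèmes de Berger, sur la restriction aux fibres et sur l'analytification des morphismes non ramifiés ou étales, sont déduits d'un même énoncé portant sur la droite affine relative. Dans le cas non ramifié, l'hypothèse de Dedekind devient superflue.
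\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

V.~Berkovich's construction of analytic spaces \cite{Bk90} accepts any Banach ring as a base. Over $\Z$, it produces spaces with both archimedean and $p$-adic fibres. Their local theory is due to J.~Poineau, first for the line \cite{Po10} and then in every dimension \cite{Po13}. T.~Lemanissier and J.~Poineau \cite{LP} organised them into a category with fibre products and an analytification functor. On these foundations, D.~Berger \cite{Bg} built a theory of unramified and étale morphisms, parallel to that of \cite{Bk93} over a non-archimedean field.
\medbreak
This article gives simpler proofs of the two theorems stated in the introduction of \cite{Bg}. As there, $\cA$ is an arbitrary geometric base ring. Section~\ref{sec:spaces} states the foundational results that we use. Sections~\ref{sec:thick} and~\ref{sec:affine} establish the following fact, after which only commutative algebra is needed.

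\begin{introprop}[Propositions \ref{prop:flat} and \ref{prop:max}]
Let $x \in \Aff^{m+1}_\cA$ lie over $y \in \Aff^m_\cA$, and let $T$ be the last coordinate. Then $\cO_x$ is flat over $\cO_y[T]$, and its maximal ideal is generated by elements of $\cO_y[T]$.
\end{introprop}

When $T(x)$ is algebraic over the residue field $\kappa(y)$, this follows at once from Weierstrass division. To reach the other points, we observe that each assertion comes down to the vanishing of coherent sheaves along the fibre over $y$. If the support of a coherent sheaf avoids the algebraic points of that fibre, it meets the fibre in an \emph{open} set (Lemma~\ref{lem:open}). Connectedness of the line, or density of the algebraic points, then shows that this set is empty.
\medbreak
In Section~\ref{sec:fibres}, the local criterion of flatness turns the proposition into the first theorem, which is \cite[Théorème~4.3]{Bg}. Over a non-archimedean field, a result of this kind had been proved by A.~Ducros \cite[Theorem~6.3.3]{Du}.

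\begin{introthm}[Theorem \ref{thm:fibre}]
For every morphism $X \to S$ of $\cA$-analytic spaces and every $x \in X$ with image $s$, the ring $\cO_{X_s,x}$ is flat over $\cO_x/\m_s\cO_x$.
\end{introthm}

Section~\ref{sec:an} deals with the analytification $\rho : \sX^\an \to \sX$ and the following notions.

\begin{introdf}
A morphism of $\cA$-analytic spaces sending $x$ to $s$ is \emph{flat} at $x$ if $\cO_x$ is flat over $\cO_s$. It is \emph{unramified} at $x$ if $\cO_x/\m_s\cO_x$ is a finite separable field extension of $\kappa(s)$, and \emph{étale} at $x$ if both conditions hold.
\end{introdf}

\begin{introthm}[Theorem \ref{thm:an}]
Let $f : \sX \to \sS$ be a morphism of $\cA$-schemes locally of finite presentation, and let $x \in \sX^\an$. Then $f$ is unramified at $\rho(x)$ if and only if $f^\an$ is unramified at $x$. If $f$ is flat (resp.\ étale) at $\rho(x)$, so is $f^\an$ at $x$, and the converse holds when $\cA$ is an analytic Dedekind ring.
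\end{introthm}

This contains \cite[Corollaire~6.8 and Proposition~8.8]{Bg}, where the converse for unramified morphisms also requires an analytic Dedekind ring. It also removes from \cite[Corollaire~4.7]{Bg} the assumption that $\sX$ is flat over $\cA$.
\medbreak
Let us compare the proofs. For the first theorem, \cite{Bg} factors a morphism into a transcendental part, handled by the structure theory of \cite[\S1.6]{LP}, and an algebraic part, which is moved to the origin by a tower of finite morphisms. For the second, it passes through the analytic fibres. This calls for a computation of their maximal ideals, a fibrewise criterion for ramification, the henselian property of residue fields, and dimension theory based on the Nullstellensatz. It also invokes the local structure of étale morphisms of schemes and the flatness of $\rho$. None of these steps is needed here, and the flatness of $\rho$ comes out of the argument. We use no result of \cite{Bg}.

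Several of our tools are borrowed. Descriptions of maximal ideals of the kind found in the proposition go back to \cite[\S9]{Po13}, although we prove what we need. Obtaining flatness by comparing completions is Serre's method \cite{Se}. Adjoining a Gauss point to deal with a trivial valuation is a device of Berkovich \cite[\S2.1]{Bk90}. The tensor product argument in Section~\ref{sec:fibres} is the one behind the fibrewise flatness criterion for noetherian rings.

\section{Analytic spaces over a geometric base ring}\label{sec:spaces}

This section collects the results that we take from the literature. We fix a geometric base ring $\cA$ in the sense of \cite{LP}. Examples are rings of integers of number fields and all complete valued fields. The definition matters only through the statements below.
\smallbreak
At a point $x$ of an analytic space, $\cO_x$ is the local ring, $\m_x$ its maximal ideal, $\kappa(x)$ its residue field and $\cH(x)$ the completion of $\kappa(x)$. We write $\Aff^n_\cA$ for analytic affine space, $\cM(\cA) = \Aff^0_\cA$ and $\Aff^n_S = \Aff^n_\cA \times_{\cA} S$. Fibre products, fibres and analytifications are constructed in \cite[Chapitre~4]{LP}. Each of these operations takes a closed subspace to the closed subspace with the same equations. The fibre of $\Aff^n_S$ over $s$ is $\Aff^n_{\cH(s)}$. Since graphs are immersions, any morphism to $S$ is locally an immersion into some $\Aff^n_S$ followed by the projection.

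\begin{thm}[{\cite[\S9 and Théorème~11.9]{Po13}}]\label{thm:oka}
An $\cA$-analytic space has noetherian local rings and a coherent structure sheaf.
\end{thm}

\begin{nota}\label{nota}
Until the end of Section~\ref{sec:affine}, we put $Y = \Aff^m_\cA$ and $X = \Aff^1_Y = \Aff^{m+1}_\cA$, with last coordinate $T$. We fix $y \in Y$ and consider the fibre $X_y = \Aff^1_{\cH(y)}$.
\end{nota}

A point $x \in X_y$ is \emph{rigid} if $T(x)$ is algebraic over $\cH(y)$, and its \emph{degree} is then $[\cH(x):\cH(y)]$. We use the following classical properties of the line over a complete valued field (see \cite{Bk90}). It is connected. Its local rings are discrete valuation rings at rigid points and fields elsewhere. Its rigid points are dense if the valuation is non-trivial.

\begin{thm}[{Weierstrass division, \cite[Théorème~8.3]{Po13}}]\label{thm:div}
Let $x \in X_y$ be a rigid point of degree $d$. Let $g \in \cO_x$ have non-zero image in $\cO_{X_y,x}$, of valuation $v$. Then $\cO_x/(g)$ is a free $\cO_y$-module with basis $1, T, \dots, T^{vd-1}$.
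\end{thm}

This expresses the existence and uniqueness of the remainder. As usual, the cited theorem is applied over the Banach ring $\cB(V)$ of a compact spectrally convex neighbourhood $V$ of $y$. Its technical condition at trivially valued points of positive characteristic holds over a geometric base ring.
\smallbreak
The next two facts are needed only once, to treat trivial valuations.

\begin{prop}\label{prop:series}
\leavevmode
\begin{itemize}
\item[i)] \textup{(\cite[\S2]{Po13})} Suppose that $\cH(y)$ is trivially valued, so that the circle $|T| = 1/2$ of $X_y$ is a single point $\eta$. Every element of $\cO_\eta$ is the sum of a series $\sum_{j \in \Z} a_j T^j$ converging uniformly near $\eta$, with the $a_j$ analytic on a common neighbourhood of $y$.
\item[ii)] \textup{(Closedness of ideals, \cite[Chapitre~3]{LP})} Let $x \in X$ and let $I$ be an ideal of $\cO_x$. If analytic functions with germs in $I$ converge uniformly on a neighbourhood of $x$ to an analytic function, then the germ of the limit lies in $I$.
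\end{itemize}
\end{prop}

Finally, let $R \to R'$ be a local homomorphism of noetherian local rings. It is flat if it induces an isomorphism of completions, or if $\m_R \otimes_R R' \to R'$ is injective (the local criterion). If it is flat, it is faithfully flat, so every ideal $I$ of $R$ is the preimage of $IR'$. See \cite[\S7 and \S22]{Ma}.

\section{Thick rigid points}\label{sec:thick}

In this section we draw two consequences from the division theorem.

\begin{df}
A point $x \in X_y$ is \emph{thick rigid}, or simply \emph{thick}, if $T(x)$ is algebraic over $\kappa(y)$.
\end{df}

\begin{rem}\label{rem:dense}
If $\cH(y)$ is not trivially valued, the thick points are dense in $X_y$. Indeed, the rigid points are dense. By continuity of roots, each of them is a limit of zeros of monic polynomials over the dense subfield $\kappa(y)$ of $\cH(y)$.
\end{rem}

\begin{lem}\label{lem:thick}
Let $x \in X_y$ be thick, and let $P \in \cO_y[T]$ be a monic lift of the minimal polynomial $\bar P$ of $T(x)$ over $\kappa(y)$. Then:
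\begin{itemize}
\item[i)] $\m_x = (\m_y,P)\cO_x$ and $\kappa(x) = \kappa(y)[T]/(\bar P)$;
\item[ii)] $\cO_x$ is flat over $\cO_y[T]$;
\item[iii)] the kernel of $\cO_x \to \cO_{X_y,x}$ is $\m_y\cO_x$.
\end{itemize}
\end{lem}

\begin{proof}
The image of $P$ in the discrete valuation ring $\cO_{X_y,x}$ is neither zero nor a unit. By Theorem~\ref{thm:div}, there is an integer $e \geq 1$ such that, for all $j \geq 1$, the $\cO_y$-module $\cO_x/(P^j)$ has basis $1, T, \dots, T^{je-1}$. In particular, $\cO_x/(\m_y,P)$ has dimension $e$ over $\kappa(y)$ and is a quotient of the field $\kappa(y)[T]/(\bar P)$. It therefore equals that field. This gives i), and also $e = \deg P$.

Comparing bases, we get $\cO_y[T]/(P^j) \cong \cO_x/(P^j)$ for all $j$. With $\q = (\m_y,P) \subset \cO_y[T]$, it follows that $\cO_y[T]/\q^j \cong \cO_x/\m_x^j$. So $\cO_y[T]_\q \to \cO_x$ induces an isomorphism of completions, which proves ii).

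The maximal ideal of $\cO_x/\m_y\cO_x$ is generated by $P$. By Krull's intersection theorem, every non-zero element of this ring is a unit times a power of $P$, and so has non-zero image in $\cO_{X_y,x}$. This proves iii).
\end{proof}

\begin{lem}\label{lem:open}
\leavevmode
\begin{itemize}
\item[i)] If $x \in X_y$ is not thick, every $g \in \m_x$ vanishes on a neighbourhood of $x$ in $X_y$.
\item[ii)] Let $\cF$ be a coherent sheaf on an open subset of $X$. If $\Supp(\cF) \cap X_y$ contains no thick point, it is open in $X_y$.
\end{itemize}
\end{lem}

\begin{proof}
i) Otherwise the image of $g$ in $\cO_{X_y,x}$ is neither zero nor a unit, so $x$ is rigid. By Theorem~\ref{thm:div}, $\cO_x/(g)$ is finite over $\cO_y$. Its quotient $\kappa(x)$ is then finite over $\kappa(y)$, so $x$ is thick.

ii) The annihilator of $\cF$ is a coherent ideal. Near a point $x \in \Supp(\cF) \cap X_y$, the support is therefore the zero locus of finitely many elements of $\m_x$. By i), they all vanish on a neighbourhood of $x$ in $X_y$.
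\end{proof}

\section{Relative affine spaces}\label{sec:affine}

We now use Lemma~\ref{lem:open} to extend parts ii) and iii) of Lemma~\ref{lem:thick} to the whole fibre.

\begin{prop}\label{prop:flat}
For every $x \in X_y$, the ring $\cO_x$ is flat over $\cO_y[T]$.
\end{prop}

\begin{proof}
Put $\Lambda = \cO_y[T]$. Given an ideal $I$ of $\Lambda$, choose an exact sequence
\[ \Lambda^a \longrightarrow \Lambda^b \longrightarrow \Lambda \longrightarrow \Lambda/I \longrightarrow 0. \]
The polynomials in the two matrices have coefficients defined on some open neighbourhood $V$ of $y$. They give a complex $\cO^a \to \cO^b \to \cO$ on $\Aff^1_V$, once $V$ is small enough. Its middle homology $\cF$ is coherent, and
\[ \cF_x = \Tor_1^\Lambda(\Lambda/I,\cO_x) \qquad \text{for all } x \in X_y. \]
By Lemma~\ref{lem:thick}~ii), the closed subset $\Supp(\cF) \cap X_y$ of $X_y$ contains no thick point. In particular it misses $T=0$, and by Lemma~\ref{lem:open}~ii) it is open. Since $X_y$ is connected, it is empty. All these $\Tor$ modules therefore vanish.
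\end{proof}

\begin{prop}\label{prop:max}
For every $x \in X_y$, the kernel of $\cO_x \to \cO_{X_y,x}$ is $\m_y\cO_x$, and $\m_x$ is generated by elements of $\cO_y[T]$.
\end{prop}

\begin{proof}
At a thick point, the second assertion is Lemma~\ref{lem:thick}~i). At any other point, the first assertion and Lemma~\ref{lem:open}~i) give $\m_x = \m_y\cO_x$. So it suffices to take $g \in \cO_x$ vanishing near $x$ in $X_y$ and to show that $g \in \m_y\cO_x$.
\smallbreak
Suppose first that $\cH(y)$ is not trivially valued. Let $u_1, \dots, u_r$ generate $\m_y$. Choose an open neighbourhood $W$ of $x$ in $X$ on which $g$ and the $u_i$ are defined, and such that $g$ vanishes on $W \cap X_y$. By Lemma~\ref{lem:thick}~iii), the coherent sheaf
\[ \cF = (g,u_1,\dots,u_r)\cO_W \,/\, (u_1,\dots,u_r)\cO_W \]
vanishes at every thick point of $W \cap X_y$. Hence $\Supp(\cF) \cap X_y$ is open by Lemma~\ref{lem:open}~ii), and empty by Remark~\ref{rem:dense}. Thus $\cF_x = 0$, as required.
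\smallbreak
Suppose now that $\cH(y)$ is trivially valued. Adjoin a new coordinate $U$ to $Y$ and $X$, obtaining affine spaces $Y'$ and $X'$. Choose $x' \in X'$ over $x$ with $|U(x')| = 1/2$. Its image in $Y'$ is the unique point $\eta$ over $y$ with $|U(\eta)| = 1/2$. The pull-back of $g$ vanishes near $x'$ in the fibre $X'_\eta$, and $\cH(\eta)$ is not trivially valued. The first case gives $g \in \m_\eta\cO_{x'}$.

Expand any $h \in \m_\eta$ as $\sum a_jU^j$ by Proposition~\ref{prop:series}~i). Since
\[ 0 = |h(\eta)| = \max_j |a_j(y)|\,2^{-j}, \]
every $a_j$ lies in $\m_y$, so $h \in \m_y\cO_\eta$ by Proposition~\ref{prop:series}~ii). Consequently $g \in \m_y\cO_{x'}$. By Proposition~\ref{prop:flat} applied to the line $X'$ over $X$, the map $\cO_x \to \cO_{x'}$ is faithfully flat. Hence $g \in \m_y\cO_x$.
\end{proof}

\begin{cor}\label{cor:n}
Let $S$ be an $\cA$-analytic space and let $x \in \Aff^n_S$ lie over $s \in S$. Put $\Lambda_n = \cO_s[T_1,\dots,T_n]$.
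\begin{itemize}
\item[i)] The ring $\cO_x$ is flat over $\Lambda_n$.
\item[ii)] If all the $T_i(x)$ are algebraic over $\kappa(s)$, then $\Lambda_n \to \kappa(x)$ is surjective and $\m_x$ is generated by elements of $\Lambda_n$.
\end{itemize}
\end{cor}

\begin{proof}
Both assertions are local and survive division by an ideal of $\cO_s$, so we may take $S$ to be an affine space over $\cA$. We argue by induction, the case $n=0$ being clear. Let $y$ be the image of $x$ in $\Aff^{n-1}_S$.

For i), the maps $\Lambda_{n-1}[T_n] \to \cO_y[T_n] \to \cO_x$ are flat, by induction and by Proposition~\ref{prop:flat}. For ii), the point $x$ is thick over $y$. By induction, $\m_y$ is generated by elements of $\Lambda_{n-1}$ and $\Lambda_{n-1} \to \kappa(y)$ is surjective. We may thus take the polynomial $P$ of Lemma~\ref{lem:thick} from $\Lambda_{n-1}[T_n]$, and part i) of that lemma concludes.
\end{proof}

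\section{Flatness: restriction to fibres}\label{sec:fibres}

This section proves the first theorem of the introduction.

\begin{thm}\label{thm:fibre}
For every morphism $X \to S$ of $\cA$-analytic spaces and every $x \in X$ with image $s$, the map $\cO_x/\m_s\cO_x \to \cO_{X_s,x}$ is flat.
\end{thm}

\begin{proof}
The question is local. Composing with an immersion of $S$ changes neither ring, so we may take $S = \Aff^m_\cA$. Passing to a closed subspace of the source divides both rings by the same equations, which preserves flatness. So we may also take $X = \Aff^n_S$.

We argue by induction on $n$. For $n=0$, the map is the field extension $\kappa(s) \to \cH(s)$. For $n \geq 1$, let $y$ be the image of $x$ in $Y = \Aff^{n-1}_S$, and put
\[ \Lambda = (\cO_y/\m_s\cO_y)[T_n], \qquad R = \cO_x/\m_s\cO_x, \qquad R' = \cO_{X_s,x}. \]
The composite $\Lambda \to R \to R'$ also factors as $\Lambda \to \cO_{Y_s,y}[T_n] \to R'$. It is therefore flat, by induction and by Proposition~\ref{prop:flat} over the base ring $\cH(s)$.

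Let $\q$ be the preimage of $\m_R$ in $\Lambda$, and consider
\[ \q \otimes_\Lambda R' \longrightarrow \m_R \otimes_R R' \longrightarrow R'. \]
The first map is surjective, because $\m_R = \q R$ by Proposition~\ref{prop:max}. The composite is injective, because $R'$ is flat over $\Lambda$. So the second map is injective, and $R'$ is flat over $R$ by the local criterion.
\end{proof}

\section{Unramified and étale morphisms: analytification}\label{sec:an}

This section deduces the second theorem from Corollary~\ref{cor:n}. One implication uses the condition
\begin{equation}\tag{F}\label{eq:F}
\cO_b \text{ is flat over } \cA \text{ for every } b \in \cM(\cA).
\end{equation}
Analytic Dedekind rings satisfy \eqref{eq:F}. Indeed, by their definition, the local ring of $\Spec \cA$ at $\rho(b)$ is either a field or a discrete valuation ring with completion $\cO_b$.

\begin{thm}\label{thm:an}
Let $f : \sX \to \sS$ be a morphism of $\cA$-schemes locally of finite presentation, and let $x \in \sX^\an$.
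\begin{itemize}
\item[i)] The morphism $f$ is unramified at $\rho(x)$ if and only if $f^\an$ is unramified at $x$.
\item[ii)] If $f$ is flat (resp.\ étale) at $\rho(x)$, then $f^\an$ is flat (resp.\ étale) at $x$.
\item[iii)] The converse of \textup{ii)} holds if $\cA$ satisfies \eqref{eq:F}, in particular if $\cA$ is an analytic Dedekind ring.
\end{itemize}
\end{thm}

\begin{proof}
Put $\xi = \rho(x)$, $s = f^\an(x)$ and $\sigma = f(\xi)$. We may assume that $\sS = \Spec D$ and $\sX = \Spec C$, with $C = D[T_1,\dots,T_n]/J$. Then $\sX^\an$ is the closed subspace of $\Aff^n_{\sS^\an}$ defined by $J$. Let $B$ be the localisation of $\cO_s \otimes_D C$ at the preimage of $\m_x$. Dividing by $J$ in Corollary~\ref{cor:n}~i), we find that
\begin{equation}\label{eq:B}
\text{the local homomorphism } B \longrightarrow \cO_x \text{ is flat.}
\end{equation}
\smallbreak
i) Put $E = B/\m_sB$ and $R = \cO_x/\m_s\cO_x$. By \eqref{eq:B}, the map $E \to R$ is faithfully flat, hence injective. The ring $E$ is the local ring of $\sX \times_\sS \Spec \kappa(s)$ at a point over $\xi$. Since differentials commute with base change, $f$ is unramified at $\xi$ exactly when $\Omega_{E/\kappa(s)} = 0$, that is, when $E$ is a finite separable field extension of $\kappa(s)$. By definition, $f^\an$ is unramified at $x$ exactly when $R$ is such an extension.

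Assume that one of these two conditions holds. Then all the $T_i(x)$ are algebraic over $\kappa(s)$. By Corollary~\ref{cor:n}~ii), the rings $E$ and $R$ have the same residue field, and $\m_R = \m_E R$. As $E \to R$ is injective, $\m_E$ vanishes if and only if $\m_R$ does. One of them vanishes by assumption, so $E = R$ and the other condition holds too.
\smallbreak
In both categories, étale means flat and unramified. By i), it remains to treat flatness.
\smallbreak
ii) The ring $B$ is a localisation of $\cO_s \otimes_{\cO_\sigma} \cO_\xi$. If $f$ is flat at $\xi$, then $B$ is flat over $\cO_s$, and so is $\cO_x$ by \eqref{eq:B}.
\smallbreak
iii) Let $b$ be the image of $x$ in $\cM(\cA)$. The maps $C \to \cO_b \otimes_\cA C \to \cO_x$ are flat, the first by \eqref{eq:F} and the second by \eqref{eq:B} applied to $\sX \to \Spec \cA$. Hence $\cO_\xi \to \cO_x$ is faithfully flat, and likewise $\cO_\sigma \to \cO_s$. If $f^\an$ is flat at $x$, then $\cO_x$ is flat over $\cO_\sigma$. Since $\cO_x$ is faithfully flat over $\cO_\xi$, it follows that $\cO_\xi$ is flat over $\cO_\sigma$.
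\end{proof}

\end{document}
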